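\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[2]{\left\Vert#1\right\Vert_{#2}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\title[Localised Orlicz blow-up by comparison]{Localised Orlicz blow-up for the Navier-Stokes equations by comparison with an unforced solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

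\begin{abstract}
We give a short proof of the theorem of Barker and Popkin that a slightly supercritical Orlicz quantity diverges in every neighbourhood of a first singular point of the 3D Navier-Stokes equations. The original proof rebuilds Tao's quantitative regularity theory, including its Carleman inequalities, in the presence of a force. We show that no forced theory is needed. Just before its maximum first reaches a large value, the cut-off velocity is uniformly close to an exact unforced solution on $\R^3$, and Tao's estimate applies to that solution as it stands. The proof consists of a kernel estimate, a Gronwall argument and a rescaling. As a by-product, we observe that the same choice of time settles Tao's Orlicz conjecture in its original form, with three logarithms.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the behaviour, near a possible singularity, of solutions to the incompressible Navier-Stokes equations on $\R^3$:
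\begin{equation}\label{NSE}
\partial_t v-\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad \operatorname{div}v=0. \tag{NSE}
\end{equation}
The rescaling
\begin{equation}\label{scaling}
v_\lambda(x,t):=\lambda v(\lambda x,\lambda^2t),\qquad p_\lambda(x,t):=\lambda^2p(\lambda x,\lambda^2t)
\end{equation}
preserves both \eqref{NSE} and the $L^\infty_tL^3_x$ norm, which is therefore called critical. Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} proved that this norm is infinite near any singular point. Tao \cite{Tao} made the whole-space form of their result quantitative (Theorem \ref{Tao} below), and conjectured that the weaker Orlicz norm $L^3(\log\log\log L)^{-\theta}(\R^3)$ must also blow up, for some $\theta>0$.

Barker and Prange \cite{Mild} obtained this with a fourth logarithm. Their weight is a power of
\[
\Lambda(\sigma):=\log\log\log\Big(\big(\log(e^{e^{3e^e}}+\sigma)\big)^{\frac13}\Big),\qquad \sigma\geq0,
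\]
which increases from $\Lambda(0)=1$ to infinity. Barker and Popkin \cite[Theorem 1]{BaPo} then localised that result as follows, and our purpose is to give a short proof of their theorem.

\begin{MainTheorem}\label{main}
For some universal $\theta\in(0,1)$, the following is true. Let $v$ be a suitable Leray-Hopf weak solution of \eqref{NSE} on $\R^3\times(0,\infty)$ with first blow-up time $T^*>0$, and let $(x_*,T^*)$ be a singular point of $v$. Then, for every $\delta>0$,
\begin{equation}\label{mainconclusion}
\limsup_{t\uparrow T^*}\int_{B_\delta(x_*)}\frac{|v(x,t)|^3}{\Lambda(|v(x,t)|)^\theta}\,dx=\infty.
\end{equation}
\end{MainTheorem}

Besides the classical theory of smooth solutions, the proof quotes two results: the partial regularity theorem of \cite{CKN}, which \cite{BaPo} also uses, and Tao's estimate for the \emph{unforced} equations on the \emph{whole space}, which is already the input of \cite{Mild}. Nothing from \cite{BaPo} is used, and no localised or forced version of Tao's estimate is assumed.

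One step of the proof has a further consequence, which we have not found in the literature. Write $\ell(\sigma):=\log\log\log(e^{e^e}+\sigma)$, and let $c>1$ be the constant in Theorem \ref{Tao}.

\begin{MainTheorem}\label{three}
Let $v$, $x_*$ and $T^*$ be as in Theorem \ref{main}. Then
\[
\limsup_{t\uparrow T^*}\int_{\Omega}\frac{|v(x,t)|^3}{\ell(|v(x,t)|)^\theta}\,dx=\infty
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $\Omega=\R^3$ and $0<\theta<\frac3c$;
\item[(ii)] $\Omega=B_\delta(x_*)$ for any $\delta>0$, and $0<\theta<\frac1{376}$.
\end{enumerate}
\end{MainTheorem}

Part (i) is Tao's conjecture. Part (ii) is stronger than Theorem \ref{main}, but it quotes Barker's localised estimate \cite{Barker}, in which the work of localising has already been done. We therefore keep it separate, and it plays no part in our proof of Theorem \ref{main}.

\subsection{Comparison with earlier work and strategy}
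In \cite{BaPo}, the solution is truncated with the Bogovskii operator, following Neustupa and Penel \cite{NP}. This creates a force, so that Tao's estimate no longer applies. Most of \cite{BaPo} is devoted to overcoming this obstacle. Local-in-space smoothing, backward propagation of vorticity concentration, epochs and annuli of regularity and two Carleman inequalities are all proved with a force, and the scheme of \cite{Spatial} is then carried out again. The resulting estimate is inserted into the $L^4$ energy iteration of \cite{Mild}, which goes back to an idea of Bulut \cite{Bulut}.

We replace all of this by three observations. Suppose that \eqref{mainconclusion} fails, and let $\varphi$ be a cut-off which varies only where $v$ is bounded.
\begin{enumerate}
\item The field $W=\varphi v$ satisfies the Duhamel formula for \eqref{NSE} up to an error that is bounded in $L^3\cap L^\infty$. The pressure does not appear in this computation, and the divergence of $W$ need not be corrected.
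\item Until $\norm{W}{L^\infty}$ first reaches a level $N$, the Orlicz bound gives $\norm{W}{L^3}^3\lesssim\Lambda(N)^\theta$ directly. No iteration or interpolation is required.
\item After rescaling so that the maximum is $1$, the error is $O(N^{-1})$ in $L^\infty$. By Gronwall's argument, $W$ stays close to an exact solution for a time $T\sim\log N$. Tao's estimate bounds that solution at time $T$ by $T^{-\frac12}(\log N)^{\frac13}$, up to a constant. This tends to zero, whereas the maximum of $W$ is $1$.
\end{enumerate}
Thus the fourth logarithm in $\Lambda$ pays for the exponential in Gronwall's argument.

The individual devices are not new. The annulus on which $v$ is bounded is due to \cite{NP}. Rescaling by the running maximum is standard in blow-up analysis, see \cite{KNSS}. Comparison with a solution generated by localised data is used, for instance, in \cite{JS}. The principle that a quantitative critical estimate yields a slightly supercritical one comes from \cite{Bulut,Mild}. Our contribution is the combination, which makes a forced theory unnecessary. Since the comparison costs one exponential, it does not recover the triple exponential bound for forced solutions in \cite{BaPo}, or the blow-up rate for the Boussinesq equations derived from it there.

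\subsection{Outline of the paper}
Section \ref{sec:ingredients} states the quoted results and estimates the error made by cutting off. Section \ref{sec:estimate} extends Tao's estimate to approximate solutions. Theorem \ref{main} is proved in Section \ref{sec:main}, and Theorem \ref{three} in Section \ref{sec:three}.

\subsection{Notation and definitions}
We write $\norm{\cdot}{q}$ for the norm of $L^q(\R^3)$, $B_r:=B_r(0)$, and $\LP$ for the Leray projection. Leray-Hopf and suitable weak solutions have their usual meaning \cite{Leray,CKN}. In particular, $v\in L^\infty_tL^2_x$. A point $(x_*,T^*)$ is \emph{singular} if $v$ is unbounded on $B_r(x_*)\times(T^*-r^2,T^*)$ for all small $r>0$.

As in \cite{Tao}, a solution is \emph{classical} on a compact time interval if it is smooth and all derivatives of the velocity and pressure belong to $L^\infty_tL^2_x$. Before its \emph{first blow-up time} $T^*$, the solution $v$ is bounded, and hence classical, on $\R^3\times[a,b]$ whenever $0<a<b<T^*$.\footnote{This is the standard consequence of the absence of singular points before $T^*$, since the $\varepsilon$-regularity criterion of \cite{CKN} bounds $v$ near spatial infinity.}

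\begin{Definition}
For time-dependent vector fields $f,g,W$ and $t\geq s$, set
\begin{align*}
\B_s(f,g)(t)&:=\int_s^te^{(t-\tau)\Delta}\LP\operatorname{div}(f\otimes g)(\tau)\,d\tau,\\
E_s[W](t)&:=W(t)-e^{(t-s)\Delta}\LP W(s)+\B_s(W,W)(t).
\end{align*}
We call $E_s[W]$ the \textbf{defect} of $W$ from time $s$. Here $W$ need not be divergence-free.
\end{Definition}

Duhamel's formula says that classical solutions have zero defect. Under \eqref{scaling}, the defect transforms in the same way as the velocity.

\section{Ingredients for the proof}\label{sec:ingredients}

\subsection{Quoted results}
Divergence-free data in $\bigcap_mH^m(\R^3)$ generate a classical solution on a maximal interval $[0,T_{\max})$, and this solution is unbounded if $T_{\max}<\infty$ \cite{Leray,RRS}.

The operators $e^{t\Delta}\LP$ and $e^{t\Delta}\LP\operatorname{div}$ are convolutions with kernels $\Gamma_t$ and $K_t$ which satisfy \cite{Sol}
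\begin{equation}\label{kernels}
|\Gamma_t(z)|\leq \frac{C}{(|z|^2+t)^{\frac32}},\qquad |K_t(z)|\leq \frac{C}{(|z|^2+t)^{2}}.
\end{equation}
Hence $\norm{K_t}{1}\leq C_0t^{-\frac12}$ for a universal $C_0\geq1$. For $1\leq q\leq\infty$, it follows that
\begin{equation}\label{bilinear}
\norm{\B_0(f,g)(t)}{q}\leq C_0\int_0^t(t-\tau)^{-\frac12}\big\Vert\,|f(\tau)|\,|g(\tau)|\,\big\Vert_q\,d\tau.
\end{equation}

\begin{Theorem}[Caffarelli, Kohn and Nirenberg {\cite[Theorem B]{CKN}}]\label{CKN}
For a suitable weak solution $v$ on $\R^3\times(0,\infty)$, the set $S$ of points having no space-time neighbourhood on which $v$ is essentially bounded has zero one-dimensional parabolic Hausdorff measure.
\end{Theorem}

\begin{Theorem}[Tao {\cite[Theorem 1.2]{Tao}}]\label{Tao}
There is a universal $c>1$ with the following property. If $U$ is a classical solution of \eqref{NSE} on $\R^3\times[0,T]$ and $\sup_{[0,T]}\norm{U(t)}{3}\leq A$ with $A\geq2$, then
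\[
\norm{U(T)}{\infty}\leq T^{-\frac12}\exp\exp\exp(A^c).
\]
\end{Theorem}

\subsection{Choice of the cut-off}\label{sec:cutoff}
Let $v$, $T^*$ and $\delta$ be as in Theorem \ref{main}, and translate so that $x_*=0$. We argue as in \cite{NP}. By Theorem \ref{CKN}, the set of radii $\{|x|:(x,T^*)\in S\}$ has Lebesgue measure zero, so we may pick $r\in(0,\delta)$ outside it. The set $\partial B_r\times\{T^*\}$ is compact and misses $S$. Hence there are $d>0$ with $2d<\min(r,\delta-r)$, a time $t_0\in(0,T^*)$ and $H<\infty$ such that
\begin{equation}\label{annulus}
|v|\leq H\quad\text{on }\Sigma\times[t_0,T^*),\qquad\text{where }\Sigma:=\{r-2d<|x|<r+2d\}.
\end{equation}
Fix $\varphi\in C_c^\infty(B_{r+d};[0,1])$ with $\varphi=1$ on $B_{r-d}$. Note that
\begin{equation}\label{flat}
y\notin\Sigma\ \text{ and }\ |x-y|<d\qquad\Longrightarrow\qquad\varphi(x)=\varphi(y)=\varphi(y)^2.
\end{equation}

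\subsection{The defect of the cut-off velocity}

\begin{Lemma}\label{defect}
There is a constant $C_*\geq1$, depending on $v$ and $\varphi$, such that
\[
\norm{E_s[\varphi v](t)}{3}+\norm{E_s[\varphi v](t)}{\infty}\leq C_*\qquad\text{whenever }t_0\leq s\leq t<T^*.
\]
\end{Lemma}

\begin{proof}
By continuity we may assume that $t>s$. Since $E_s[v]=0$, we have $E_s[\varphi v]=E_s[\varphi v]-\varphi E_s[v]=I_1+I_2$, where
\begin{align*}
I_1(x)&:=\int_{\R^3}\Gamma_{t-s}(x-y)\,\big(\varphi(x)-\varphi(y)\big)\,v(y,s)\,dy,\\
I_2(x)&:=\int_s^t\int_{\R^3}K_{t-\tau}(x-y)\,\big(\varphi(y)^2-\varphi(x)\big)\,(v\otimes v)(y,\tau)\,dy\,d\tau.
\end{align*}
For $y\in\Sigma$ we use \eqref{annulus}, together with $|\varphi(x)-\varphi(y)|\lesssim\min(|x-y|,1)$ in $I_1$. For $y\notin\Sigma$, \eqref{flat} shows that only $|x-y|\geq d$ contributes. Put
\[
k(z):=\min(|z|^{-2},|z|^{-3}),\qquad k_j(z):=|z|^{-j}\one_{|z|\geq d}.
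\]
Then \eqref{kernels} gives, with constants independent of $s$ and $t$,
\[
|I_1|\lesssim k*\one_\Sigma+k_3*|v(s)|,\qquad
|I_2|\lesssim\int_s^t\Big(|K_{t-\tau}|*\one_\Sigma+k_4*|v(\tau)|^2\Big)\,d\tau.
\]
We have $k\in L^{\frac65}$, $k_3\in L^{\frac65}\cap L^2$, $k_4\in L^3\cap L^\infty$ and $\one_\Sigma\in L^1\cap L^\infty$. For $q\in\{3,\infty\}$, Young's inequality therefore yields
\[
\norm{I_1}{q}\lesssim1+\norm{v(s)}{2},\qquad
\norm{I_2}{q}\lesssim\int_s^t\Big((t-\tau)^{-\frac12}+\norm{v(\tau)}{2}^2\Big)\,d\tau.
\]
Both are bounded, since $v\in L^\infty_tL^2_x$ and $t-s\leq T^*$.
\end{proof}

\section{The main quantitative estimate via comparison with an exact solution}\label{sec:estimate}

Set $\kappa:=36\pi C_0^2$, so that $3C_0\int_0^\infty\sigma^{-\frac12}e^{-\kappa\sigma}\,d\sigma=\frac12$. In the next statement, the defect must be small in $L^\infty$ but only bounded in $L^3$. This matters because rescaling does not reduce its $L^3$ norm.

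\begin{Proposition}\label{approx}
Let $A,T\geq1$, let $W\in C([0,T];H^m(\R^3))$ for every $m$, and write $E:=E_0[W]$. Assume that, for all $t\in[0,T]$,
\[
\norm{W(t)}{\infty}\leq1,\qquad\norm{E(t)}{\infty}\leq e^{-2\kappa T},\qquad\norm{W(t)}{3}+\norm{E(t)}{3}\leq A.
\]
Then
\[
\norm{W(T)}{\infty}\leq\tfrac12+T^{-\frac12}\exp\exp\exp\big((3A)^c\big).
\]
\end{Proposition}

\begin{proof}
Let $U$ be the maximal classical solution of \eqref{NSE} with $U(0)=\LP W(0)$, and put $D:=W-U$. Subtracting the Duhamel formula for $U$ from the definition of $E$ gives
\begin{equation}\label{difference}
D=E-\B_0(W,D)-\B_0(D,U).
\end{equation}
Let $\eta:=2e^{-\kappa T}$. Since $T\geq1$ and $C_0\geq1$,
\begin{equation}\label{eta}
\eta\leq2C_0T^{\frac12}\eta\leq\frac{4C_0}{\kappa}\leq\frac12.
\end{equation}

\step{Step 1: $U$ stays close to $W$.}
Suppose that $T'\leq T$, $T'<T_{\max}$ and $\norm{D}{\infty}\leq1$ on $[0,T']$, so that $\norm{U}{\infty}\leq2$ there. Let $\mu:=\sup_{[0,T']}e^{-\kappa t}\norm{D(t)}{\infty}$. By \eqref{difference} and \eqref{bilinear}, for $t\in[0,T']$,
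\[
e^{-\kappa t}\norm{D(t)}{\infty}\leq e^{-2\kappa T}+3C_0\,\mu\int_0^t(t-\tau)^{-\frac12}e^{-\kappa(t-\tau)}\,d\tau\leq e^{-2\kappa T}+\frac\mu2.
\]
Hence $\mu\leq2e^{-2\kappa T}$, and so
\begin{equation}\label{close}
\norm{D(t)}{\infty}\leq\eta\leq\tfrac12
\end{equation}
on $[0,T']$. As $\norm{D(0)}{\infty}=\norm{E(0)}{\infty}<1$, continuity shows that \eqref{close} holds on $[0,T]\cap[0,T_{\max})$. In particular $U$ is bounded there. Thus $T_{\max}>T$, and \eqref{close} holds on all of $[0,T]$.

\step{Step 2: $U$ is bounded in $L^3$.}
Let $X:=\sup_{[0,T]}\norm{U(t)}{3}$, which is finite since $U$ is classical. By \eqref{difference},
\[
U=W-E+\B_0(W,D)+\B_0(D,U).
\]
We apply \eqref{bilinear} with $q=3$, placing $D$ in $L^\infty$ in both terms. By \eqref{close} and \eqref{eta},
\[
X\leq A+2C_0T^{\frac12}\eta\,(A+X)\leq A+\tfrac12(A+X).
\]
Hence $X\leq3A$. The claim now follows from Theorem \ref{Tao} for $U$ and from \eqref{close} at $t=T$.
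\end{proof}

\section{Application I: localised Orlicz blow-up}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta:=\frac1c$, keep the notation of Section \ref{sec:cutoff}, and set $W:=\varphi v$. Suppose that \eqref{mainconclusion} fails. After increasing $t_0$, there is $L<\infty$ such that
\begin{equation}\label{hypothesis}
\int_{B_\delta}\frac{|v(x,t)|^3}{\Lambda(|v(x,t)|)^\theta}\,dx\leq L\qquad\text{for all }t\in[t_0,T^*).
\end{equation}

\step{Step 1: stopping at height $N$.}
The function $t\mapsto\norm{W(t)}{\infty}$ is continuous on $[t_0,T^*)$, and it is unbounded because $(0,T^*)$ is singular. For $N>\max(H,\norm{W(t_0)}{\infty})$, let $t_N$ be the first time after $t_0$ at which it equals $N$. Then $t_N\uparrow T^*$ as $N\to\infty$.

At each point of $\operatorname{supp}\varphi$, either $\varphi=1$ or the point lies in $\Sigma$. So $|v|\leq N$ on $\operatorname{supp}\varphi\times[t_0,t_N]$. Since $\Lambda$ is increasing, \eqref{hypothesis} gives
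\begin{equation}\label{L3}
\norm{W(t)}{3}^3\leq\int_{\operatorname{supp}\varphi}|v(x,t)|^3\,dx\leq L\Lambda(N)^\theta\qquad\text{for }t\in[t_0,t_N].
\end{equation}

\step{Step 2: rescaling.}
Define
\[
T:=\frac1{2\kappa}\log\frac N{C_*},\qquad s:=t_N-\frac T{N^2},\qquad A:=C_*+\big(L\Lambda(N)^\theta\big)^{\frac13}.
\]
For large $N$ we have $T\geq1$ and $s\geq t_0$. Consider
\[
W_N(x,t):=\frac1N\,W\Big(\frac xN,\,s+\frac t{N^2}\Big),\qquad t\in[0,T].
\]
Then $\norm{W_N(t)}{\infty}\leq1$, with equality at $t=T$. The defect $E_0[W_N]$ is the same rescaling of $E_s[W]$. This rescaling divides $L^\infty$ norms by $N$ and preserves $L^3$ norms, so Lemma \ref{defect} and \eqref{L3} give
\[
\norm{E_0[W_N](t)}{\infty}\leq\frac{C_*}N=e^{-2\kappa T},\qquad\norm{W_N(t)}{3}+\norm{E_0[W_N](t)}{3}\leq A.
\]

\step{Step 3: conclusion.}
Since $c\theta=1$, we have $(3A)^c=O(\Lambda(N)^{\frac13})$. Hence $(3A)^c\leq\Lambda(N)$ for large $N$. Proposition \ref{approx} and the definition of $\Lambda$ now yield
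\[
1=\norm{W_N(T)}{\infty}\leq\frac12+\frac{\exp\exp\exp\Lambda(N)}{T^{\frac12}}
=\frac12+(2\kappa)^{\frac12}\,\frac{\big(\log(e^{e^{3e^e}}+N)\big)^{\frac13}}{\big(\log(N/C_*)\big)^{\frac12}}.
\]
The last term tends to zero as $N\to\infty$, which is a contradiction.
\end{proof}

\begin{Remark}
The same proof works for every $\theta\in(0,\frac3c)$. Suitability can also be dropped if $v$ is classical before $T^*$. Indeed, by weak-strong uniqueness, $v$ agrees on $[\frac{T^*}2,T^*)$ with a suitable Leray-Hopf solution issued from $v(\frac{T^*}2)$.
\end{Remark}

\section{Application II: removing the fourth logarithm}\label{sec:three}

When a quantitative estimate applies to $v$ itself, no comparison is needed, and Step 1 of Section \ref{sec:main} suffices. For part (ii) of Theorem \ref{three} only, we quote the following case of \cite[Theorem 1]{Barker}.

\begin{Theorem}[Barker]\label{BarkerThm}
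There is a universal $M_0$ with the following property. Let $(u,\pi)$ be a smooth solution of \eqref{NSE} on $B_4\times(-16,0]$ which is suitable on $Q:=B_4\times(-16,0)$. If $M\geq M_0$, $\norm{u}{L^\infty_tL^3_x(Q)}\leq M$ and $\int_Q|\pi|^{\frac32}\leq M$, then $|u(0,0)|\leq\exp\exp\exp(M^{1128})$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that the integral is at most $L$ for $t\in[t_0,T^*)$. Since $\exp\exp\exp\ell(N)=e^{e^e}+N$, we have, as $N\to\infty$,
\begin{equation}\label{littleo}
a_N=o(\ell(N))\qquad\Longrightarrow\qquad\exp\exp\exp(a_N)=o(N).
\end{equation}

(i) For large $N$, let $t_N$ be the first time after $t_0$ with $\norm{v(t_N)}{\infty}=N$, so that $t_N\uparrow T^*$. On $[t_0,t_N]$ we have $\norm{v(t)}{3}\leq A:=2+(L\ell(N)^\theta)^{\frac13}$. As $c\theta<3$, we have $A^c=o(\ell(N))$. Theorem \ref{Tao} and \eqref{littleo} then give $N\leq(t_N-t_0)^{-\frac12}\,o(N)$, which is impossible.

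(ii) Repeat Step 1 of Section \ref{sec:main} with $\ell$ in place of $\Lambda$, and choose $x_N$ with $|W(x_N,t_N)|=N$. Since $N>H$, we have $|x_N|\leq r-2d$. Hence $v=W$ on $B_d(x_N)$. Fix $\rho>0$ with $4\rho\leq d$ and $32\rho^2\leq T^*-t_0$. For large $N$, set
\[
u(x,t):=\rho\,v(x_N+\rho x,t_N+\rho^2t),\qquad\pi(x,t):=\rho^2p(x_N+\rho x,t_N+\rho^2t)\qquad\text{on }\overline Q.
\]
By \eqref{L3}, $\norm{u}{L^\infty_tL^3_x(Q)}^3\leq L\ell(N)^\theta$. The energy inequality gives $v\in L^3(\R^3\times(0,T^*))$, so $p\in L^{\frac32}(\R^3\times(0,T^*))$ by the Calder\'on-Zygmund inequality. Thus $\int_Q|\pi|^{\frac32}$ is bounded independently of $N$, and Theorem \ref{BarkerThm} applies with $M=O(\ell(N)^{\frac\theta3})$. As $376\,\theta<1$, we have $M^{1128}=o(\ell(N))$. By \eqref{littleo}, $\rho N=|u(0,0)|=o(N)$, which is again impossible.
\end{proof}

\end{document}
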